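# Long-lived vortex clusters in untrapped quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a two-dimensional quantum droplet can hold a few vortices for some time after leaving a trap. We prove that large droplets do so, for any prescribed number of vortices, and bound the lifetime from below. We work with the lossless extended Gross-Pitaevskii equation at large norm $N$ and non-integer angular momentum $\ell$ per particle. A droplet prepared near a constrained energy minimum stays self-bound and keeps exactly $\lceil\ell\rceil$ separated, singly quantized vortices for a time of at least $N^2$. This covers yrast states released from a weak harmonic trap. For sufficiently well prepared states the lifetime is at least $e^{cN}$. No spatial symmetry is imposed.

---

A free drop of liquid can lose its spin only by shedding matter. In a superfluid the spin may be stored in quantized vortices, whose survival then depends on how much angular momentum the escaping particles can carry. Dilute Bose mixtures offer a clean setting for this question. Quantum fluctuations bind them into droplets [1,2], which have been observed in three dimensions [3] and recently in two [4].

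Axisymmetric vortex droplets were found numerically to be stable at large norm [5]. Nilsson Tengstrand, Stürmer, Karabulut and Reimann [6] computed clusters of singly quantized vortices in a weak rotating trap and saw them persist, over the simulated interval, after release. Later numerical work mapped the trapped rotational phases [7,8] and found stable clusters in three-dimensional traps [9]. Rigorous results include global well-posedness and orbital stability of the vortex-free minimizers [10], and existence of axisymmetric vortex states [11]. We know of no earlier lifetime bound for a free cluster. The usual variational stability argument fails, because in free space distant matter can carry any angular momentum at arbitrarily small cost [7]. For helium droplets, Lehmann and Schmied [12] argued that vortices survive for lack of decay channels conserving both energy and angular momentum.

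In this Letter we prove a quantitative form of that mechanism for the full nonlinear dynamics of a quantum droplet. We first show that energy and angular momentum fix the number of vortices. We then show that matter within a distance of order $N$ costs more energy than the vortices gain by passing angular momentum to it. Finally, we construct two truncated angular momenta that are almost conserved.

Let us consider the symmetric mixture of Refs. [2,6] without trap or losses, $i\partial_t\psi=-\frac12\nabla^2\psi+|\psi|^2\ln|\psi|^2\,\psi$. With $\rho_0=e^{-1/2}$, the norm-preserving substitution $\psi=\sqrt{\rho_0}\,e^{i\rho_0t/2}u(\sqrt{\rho_0}\,x,\rho_0t/2)$ gives
$$i\partial_tu=-\nabla^2u+W'(\rho)u,\qquad W(\rho)=\rho(\rho\ln\rho-\rho+1),\tag{1}$$
where $\rho=|u|^2$. For $f=|u|$ one has $f^2(1-f)^2\le W\le f^2(1-f^2)^2$.

Put $j=\operatorname{Im}(\bar u\nabla u)$. Every $u_0\in H^1(\mathbb R^2)$ generates a unique global solution, continuous in $H^1$ [10], which conserves
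$$N=\int\rho=:\pi R^2,\qquad P=\int j,\qquad H=\int\big(|\nabla u|^2+W\big).$$
Let $B(z,r)$ be a disc, $B_r=B(0,r)$, and $\xi_r(x)=x\min(1,r/|x|)$. We use a local angular momentum, a local center of mass and a tail,
$$L_r=\int_{B_r}x\wedge j,\qquad X_r=\frac{\int\xi_r\rho}{\int\rho},\qquad \tau_r=\int_{|x|>r}\big(|\nabla u|^2+W+\rho\big),$$
and write $L=L_\infty$, $X=X_\infty$.

Fix a non-integer $\ell>0$, and set $n=\lceil\ell\rceil$ and $\kappa=\frac12\operatorname{dist}(\ell,\mathbb Z)$. Throughout, $N$ is large, $c$ and $C$ are positive constants depending only on $\ell$, and $o(\cdot)$ is uniform over the states considered. Let $A=\gamma R^2$, with a small $\gamma(\ell)$ chosen below. Let $\mathcal A$ consist of the states of norm $N$ that vanish outside $B_A$ and satisfy
$$X=P=0,\qquad L=\ell N,\qquad |L_{2R}-\ell N|\le\kappa N.$$
Our reference energy is $\mathcal E=\inf_{\mathcal A}H$.

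We call $u$ an *$n$-vortex droplet* if there are a center $z$ and points $x_1,\dots,x_n$ in $B=B(z,R-R^{2/3})$, at least $cR$ from each other and from $\partial B$, such that
$$\int|\rho-1_{B(z,R)}|\le CR^{3/2},\qquad \sup_\zeta\Big|\int\zeta\operatorname{curl}j-2\pi\sum_i\zeta(x_i)\Big|=o(1).\tag{2}$$
The supremum runs over all $\zeta$ that vanish outside $B$ and have $|\nabla\zeta|\le1/R$. Thus the density is a flat disc and the vorticity consists of $n$ unit quanta.

**Theorem.** *Let $N\ge N_0(\ell)$ and $e^{-cN}\le\delta\le\delta_*:=c/\ln N$. Let $u_0\in H^1$ have norm $N$, momentum $P=0$, and*
$$|X_{4R}|\le R/8,\quad |L_{2R}-\ell N|\le\kappa N,\quad |L_A-\ell N|\le\delta N,\quad H\le\mathcal E+\delta.\tag{3}$$
*Then $u(t)$ is an $n$-vortex droplet for all*
$$|t|\le\max(N^2,\delta^{-1/2}).$$
*Such data exist for every $\delta$ in this range, so lifetimes of at least $e^{cN/2}$ occur.*

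**Corollary.** *Add a trap $\omega^2|x|^2$ to (1), with $N^{-1}\ln^3N\le\omega\le N^{-9/10}$. Take a state of norm $N$ and angular momentum $\ell N$ whose trapped energy is within $1/R$ of the infimum under these constraints. After the trap is switched off, it is an $n$-vortex droplet in its center-of-mass frame for $0\le t\le N^2$.*

We begin with an upper bound on $\mathcal E$. Let $v$ have compact support, norm $N_v\sim N$ and energy $O(R)$. Suppose its intrinsic angular momentum $S=L-X\wedge P$ equals $\ell N_v$. We *normalize* $v$ by translating to $X=0$, boosting to $P=0$ and dilating by $\sqrt{N/N_v}$. The result has norm $N$ and $L=\ell N$. The boost lowers $H$ and the dilation preserves the gradient term, so $H$ grows by at most $C|N-N_v|/R$.

Put $w(\lambda)=2\sqrt{W(\lambda^2)}$ and $\sigma=\int_0^1w$. Let $g$ be the kink solving $g'=-\sqrt{W(g^2)}$ with $g(0)=\frac12$, with its exponential tails cut off at distance $\sqrt R$. In complex notation take
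$$v=g(|x|-R)\prod_{k=1}^n\frac{x-x_k}{\max(1,|x-x_k|)},\qquad x_k=aRe^{2\pi ik/n}.$$
Then $N_v=N+O(R)$. Integrating the phase over circles gives $S/N_v=n(1-a^2)+O(1/R)$, which equals $\ell$ for some $a$ near $\sqrt{1-\ell/n}$. The rim costs $2\pi\sigma R+O(1)$ and the vortices cost $2\pi n\ln R+O(1)$. Normalizing gives an element of $\mathcal A$, so
$$\mathcal E+1\le2\pi\sigma R+2\pi n\ln R+M,\tag{4}$$
with $M$ independent of $\gamma$.

Next we determine the shape of a state with norm $N$ and $H\le CR$. The estimates up to and including Lemma 1 are stable under $H^1$ approximation, so we take $u$ smooth and compactly supported. Write $u=fe^{i\varphi}$ locally, and set $K=\int\rho|\nabla\varphi|^2$ and $Z=\int_{f\ge1}(|\nabla f|^2+W)$.

For a regular value $\lambda\in(0,1)$, let $q(\lambda)$ be the length of $\{f=\lambda\}$ and $m(\lambda)=\pi R_\lambda^2$ the area of $\{f>\lambda\}$. The coarea formula gives the Modica-Mortola decomposition [13]
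$$H=K+Z+\int_{f<1}(|\nabla f|-\sqrt W)^2+\int_0^1wq\,d\lambda.\tag{5}$$
Define $D(\lambda)=1+(q-2\pi R_\lambda)+|R_\lambda-R|$, which is at least $1$ by the isoperimetric inequality. Then
$$q\ge2\pi R+D-1-\frac{4(N-m)_+}{R},\qquad N-m\le\int_{f\le\lambda}\rho+\int(\rho-1)_+ .$$
Here $\int(\rho-1)_+\le2\sqrt{NZ}$. Since $w\le4\lambda(1-\lambda)$, we also have $\int_0^1w\int_{f\le\lambda}\rho\le C\int f^2(1-f)^2\le CR$. Therefore
$$H\ge2\pi\sigma R+K+Y-C,\qquad Y:=\frac Z2+\int_{f<1}(|\nabla f|-\sqrt W)^2+\int_0^1wD.\tag{6}$$

Now suppose $H\le2\pi\sigma R+C\ln R$, so that $K,Y\le C\ln R$. Consider a level with $D\le cR$. It consists of finitely many Jordan curves. Let the outermost ones enclose areas $m_1\ge m_2\ge\dots$. Then
$$q\ge2\sqrt\pi\sum_i\sqrt{m_i}\ge2\sqrt\pi\,m/\sqrt{m_1},$$
so $\sqrt{m_1/\pi}\ge R-CD$. The largest curve $\Gamma_\lambda$ therefore has length $2\pi R+O(D)$. All the others, with their interiors, can be covered by disjoint discs of total radius at most $CD$.

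Bonnesen's inequality [14] states that a Jordan curve has $\text{length}^2-4\pi\,\text{area}\ge\pi^2(\text{circumradius}-\text{inradius})^2$. Hence $\Gamma_\lambda$ lies between concentric circles of radii $R\pm C\sqrt{RD}$.

Choose $\lambda_0\in[\frac14,\frac12]$ with $D(\lambda_0)\le CY$, and let $z$ be the center for this level. The sets $\{f>\lambda\}$ are nested, so comparing areas puts the other centers within $C\sqrt{R(D+Y)}$ of $z$. We have $\rho\le4W$ where $f\le\lambda_0$, and $(\rho-1)^2\le CW$ elsewhere. This gives the first of the bounds
$$\int|\rho-1_{B(z,R)}|\le CR^{3/2}\sqrt Y,\qquad \int_{||x-z|-R|>\eta R}(|\nabla f|^2+W)\le C_\eta Y.\tag{7}$$
The second holds for each fixed $\eta>0$ by the local form of (5), because every level has length at most $C_\eta D$ in that region. Indeed, if $D\le c_\eta R$ then $\Gamma_\lambda$ misses the region, and otherwise $q\le C_\eta D$.

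Let $h$ denote the energy outside any given disc, and put $\Psi=\int_0^fw$. Then $\rho\le C(W+\Psi^2)$. The scale-invariant Sobolev inequality $\|\Psi\|_2\le C\|\nabla\Psi\|_1$ on the exterior of the disc yields
$$\int_{\text{exterior}}\rho\le C(h+h^2).\tag{8}$$
In particular, the norm outside $B(z,2R)$ is $O(\ln^2R)$. For $4R\le r\le A$, it follows that $X_r$ is the mean of $\xi_r$ over $B(z,R)$ up to $o(R)$. Consequently, if $|X_r|\le R/4$ for one such $r$, then
$$|z|\le R/3,\qquad X_r=z+o(R)\quad\text{for all }4R\le r\le A.\tag{9}$$
So every element of $\mathcal A$ with $H\le\mathcal E+\delta$ satisfies (3). This proves the existence claim of the theorem.

We can now count the vortices. Call $u$ *admissible* if it has norm $N$ and
$$P=0,\quad |X_{4R}|\le R/4,\quad |L_{2R}-\ell N|\le\kappa N,\quad H\le2\pi\sigma R+2\pi n\ln R+M.$$

**Lemma 1.** *An admissible state is an $n$-vortex droplet with $\max_i|x_i-z|\ge cR$. Its energy at distance more than $\eta R$ from $\partial B(z,R)$ and from all $x_i$ is at most $C_\eta$. Its energy and norm outside $B(z,3R/2)$ sum to at most a constant $M_1$. These constants do not depend on $\gamma$.*

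We use two results from Ginzburg-Landau theory.

(a) Suppose $\int(|\nabla U_\epsilon|^2+\epsilon^{-2}(1-|U_\epsilon|^2)^2)\le C\ln(1/\epsilon)$ on the unit disc as $\epsilon\to0$. Then along a subsequence $\operatorname{curl}j(U_\epsilon)$ converges to a finite sum $2\pi\sum d_i\delta_{a_i}$ with nonzero integers $d_i$. The convergence is in the norm dual to Lipschitz functions vanishing on the boundary [15].

(b) Finitely many disjoint discs of total radius $s$ can be grown and merged into disjoint discs of any total radius $s'>s$, with the following property. A unimodular map defined off the original discs has Dirichlet integral at least $2\pi|\deg|\ln(s'/s)$ in each new disc contained in its domain [16].

*Proof.* Take any sequence of admissible states with $R\to\infty$, and put $U=u/\max(f,\lambda_0)$. For $\lambda<\lambda_0$, some curve of level $\lambda$ encloses $\Gamma_{\lambda_0}$. It misses $B$ and has length at least $2\pi R-CY$. That level therefore has length at most $C(D+Y)$ in $B$, and (5) gives $\int_B|\nabla U|^2\le C(K+Y)$. The set where $|U|\ne1$ has area at most $CY^2$ in $B$. After rescaling $B$ to the unit disc, (a) applies with $\epsilon=\ln R/R$.

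Since $|j-j(U)|\le C\sqrt W f|\nabla\varphi|$, we have $\|j-j(U)\|_1\le C\sqrt{RK}=o(R)$. Thus the rescaled $\operatorname{curl}j$ has the same limit $2\pi\sum d_i\delta_{a_i}$. Let $x_i\in B$ correspond to $a_i$.

By (7), the norm outside $B$ is $O(R^{5/3})$, so the integral of $|j|$ there is $O(R^{5/6}\sqrt K)=o(R)$. As $P=0$, also $\int_Bj=o(R)$. Hence $L_{2R}=\int_B(x-z)\wedge j+o(N)$. Integrating by parts gives the familiar rotating-bucket formula [17],
$$L_{2R}/N\to\sum_id_i(1-|a_i|^2)\in[n-1+\kappa,\;n-\kappa].\tag{10}$$

We bound $K$ from below level by level, following Sandier [16]. Fix $r_1<r_0$ so small that the discs $B(x_i,2r_0R)$ are disjoint and lie in $B$. On circles about $x_i$ of radius below $r_0R$, the winding number of $u$ is $d_i$, except for a set of radii of measure $o(R)$. To see this, test $\operatorname{curl}j(U)$ with a radial $\zeta$ whose derivative is $-R^{-1}\operatorname{sgn}(\deg-d_i)$ on circles avoiding $\{f\le\lambda_0\}$ and zero on the others.

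For a level with $D\le R^{1/4}$, the curve $\Gamma_\lambda$ encloses $B$. Thus $\{f\le\lambda\}\cap B$ is covered by discs of total radius at most $CD$. Grow these by (b) to total radius $r_1R/8$. Some circle about $x_i$ with radius below $r_1R$ and winding number $d_i$ avoids them. Adding the contribution of the circles between $r_1R$ and $r_0R$, we obtain
$$\int_{\{f>\lambda\}\cap B(x_i,r_0R)}|\nabla\varphi|^2\ge2\pi|d_i|\ln\frac{r_1R}{CD}+2\pi d_i^2\ln\frac{r_0}{r_1}-o(1).$$

Since $w\ge2\lambda(1-\lambda)$, the excluded levels have measure at most $C\sqrt YR^{-1/8}$. Jensen's inequality gives $\int_0^12\lambda\ln D\le\ln Y+C$. Integrating with weight $2\lambda$, we find that the part $K'$ of $K$ inside the discs $B(x_i,r_0R)$ obeys
$$K'\ge2\pi\sum_i|d_i|\ln\frac RY+2\pi\sum_i(d_i^2-|d_i|)\ln\frac1{r_1}-C',\tag{11}$$
with $C'$ independent of $R$ and $r_1$.

By (6), $K+Y\le2\pi n\ln R+C$, so $\sum|d_i|\le n$. Equation (10) then forces all $d_i>0$ and $\sum d_i=n$. Subtracting (11) leaves
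$$(K-K')+(Y-2\pi n\ln Y)+2\pi\sum_i(d_i^2-d_i)\ln(1/r_1)\le C+C'.$$
Since $r_1$ is arbitrary, every $d_i=1$. Moreover, $Y$ and $K-K'$ are bounded.

Thus every sequence has a subsequence whose limit consists of $n$ distinct interior points. By a diagonal argument these limit configurations form a compact set, so their separation is uniform. A failure of any uniform bound in the lemma would give a sequence contradicting what we have just shown, together with (7) and (8). Finally, (10) gives $\max|a_i|^2\ge\kappa/n$. ∎

We now compare the cost of matter outside the droplet with the energy the vortices can gain. Let $C_0\ge1$ be the numerical constant in Eq. (16) below.

**Lemma 2.** *For sufficiently small $\gamma$ the following holds. Let $u$ be admissible with $H\le\mathcal E+\delta$, and let $4R\le r_*\le A/2$ and $\varepsilon\le c$. Suppose that*
$$|L_r-\ell N|\le C_0A\tau_r+\varepsilon N\qquad(2R\le r\le r_*).\tag{12}$$
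*Then $|L_{2R}-\ell N|\le\kappa N/2$, and in the same range of $r$,*
$$\tau_r\le C\big(\delta+\varepsilon+e^{-c(r-2R)}\big).\tag{13}$$

*Proof.* By Lemma 1 and (9), $\tau_{2R}\le M_1$. This gives the first claim for small $\gamma$.

Let $\chi_r$ be a radial cutoff falling from $1$ to $0$ between $r$ and $r+1$, and put $v=\chi_ru$. By (8), the energy of $u$ outside $B_r$ is at least $c\tau_r$. Using $W(\chi_r^2\rho)\le\rho+W(\rho)$, we find
$$H(v)\le H(u)-c\tau_r+C(\tau_r-\tau_{r+1}).\tag{14}$$
Furthermore, $N-N_v\le\tau_r$, $|P(v)|\le\tau_r$ and $X(v)=z+o(R)$. Hence $|S(v)-\ell N_v|\le C(\gamma\tau_r+\varepsilon)N$.

We repair this defect by moving one vortex. Work in the coordinate $(x-z)/R$, and let $a$ be a vortex position with $|a|\ge c$. Fix $\eta$ small compared with $|a|$ and with the separations in Lemma 1. Choose a smooth divergence-free field $T$, supported in $B(a,2\eta)$ and equal to $a/|a|$ on $B(a,\eta)$. Let $\Phi_s$ be its flow and $v_s=v\circ\Phi_s^{-1}$, for $|s|\le\eta/2$.

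This deformation preserves the norm and $\int W$, and it transports $\operatorname{curl}j$. It is a translation near the vortex, and elsewhere it distorts only a region of bounded energy. Hence $|H(v_s)-H(v)|\le C|s|$.

The angular momentum about $z$ is $-\frac12\int|x-z|^2\operatorname{curl}j$. By (2), its $s$-derivative is $-2\pi R^2(|a|+s)+o(R^2)$. In the same way, $P(v_s)$ and its derivative are $O(R)$. By the density bound in (2) and $\int T=0$, both $X(v_s)-z$ and its derivative are $o(R)$. Thus $dS/ds\le-cN$. For small $\gamma$ and $\varepsilon$ we can therefore reach $S(v_s)=\ell N_v$ with $|s|\le C(\gamma\tau_r+\varepsilon)$.

Normalize this state. It vanishes outside $B_A$, and its angular momentum outside $B_{2R}$ is at most $CAM_1\le\kappa N$. It therefore lies in $\mathcal A$ and has energy at least $\mathcal E$. With (14), this gives
$$c\tau_r\le\delta+C\varepsilon+C(\gamma+1/R)\tau_r+C(\tau_r-\tau_{r+1}).$$
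No constant here depends on $\gamma$, which we now fix so that the third term is absorbed on the left. Then $\tau_{r+1}\le(1-c)\tau_r+C(\delta+\varepsilon)$, and iteration gives (13). ∎

Let us turn to the dynamics. Data obeying (3) satisfy (12) with $r_*=A/2$ and $\varepsilon=\delta$, because $|L_r-L_A|\le A\tau_r$. The task is to preserve (12). Conservation of $L$ does not suffice, since radiation travels arbitrarily far.

Instead we discard partial waves of very large impact parameter. With $\hat L=-i\partial_\theta$ and $k=\sqrt{-\nabla^2}$, which commute, define
$$G=\hat L\;1_{\{|\hat L|\le8A(1+k)\}},\qquad Q=\langle u,Gu\rangle.$$
The operator $G$ commutes with the free evolution, and $\|Gv\|_2\le16A\|v\|_{H^1}$.

Let $v$ be supported in $B_A$. The angular component of order $p$ of its Fourier transform is bounded by $C\|v\|_1\sup_{r\le A}|J_p(kr)|$. For the discarded orders $|p|>8A(1+k)$, the Bessel function satisfies
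$$|J_p(kr)|\le\Big(\frac{ekA}{2|p|}\Big)^{|p|}\le e^{-|p|}.$$
Summing over $p$ and integrating over $k$ gives, for large $A$,
$$\|(G-\hat L)v\|_2\le e^{-2A}\|v\|_2,\qquad \|(G-\hat L)u\|_{L^2(B_A)}\le e^{-2A}\|u\|_2.\tag{15}$$
The second bound holds for every $u\in H^1$, by duality. Splitting $u=\chi_ru+(1-\chi_r)u$ in $Q$ now yields
$$|Q-L_r|\le C_0A\tau_r+e^{-A}\qquad(2R\le r\le A/2).\tag{16}$$

Write $W'(\rho)u=u+F(u)$, where $|F|\le C(f^{5/2}+f^4)$. In the interaction picture the solution is $C^1$ in $L^2$ and continuous in $H^1$, so $\dot Q=2\operatorname{Im}\langle Gu,F\rangle$.

Inside $B_A$, (15) lets us replace $G$ by $\hat L$. The integrand then becomes $\partial_\theta(W-\rho)$, which integrates to zero. Outside $B_A$, (15) lets us replace $Gu$ by $G(1-\chi_{A/2})u$, whose norm is at most $CA\tau_{A/2}^{1/2}$. By Sobolev's inequality, the norm of $F$ there is at most $C\tau_{A/2}^{5/4}$, while its full $L^2$ norm is bounded by a power of $N$. For admissible states we conclude that
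$$|\dot Q|\le CA\,\tau_{A/2}^{7/4}+e^{-A}.\tag{17}$$

Choose $c$ in the theorem so small that $e^{-A}$, and the exponential in (13) at $r=A/2$, are below $\delta^2$. Lemma 2 at $t=0$ then gives $|Q(0)-\ell N|\le C\delta N$.

Consider the maximal time interval on which $u$ is admissible and $|Q(t)-Q(0)|\le\delta N$. There (16) gives (12) with $\varepsilon=C\delta$. So $\tau_{A/2}\le C\delta$ and $|L_{2R}-\ell N|\le\kappa N/2$. For $|t|\le\delta^{-1/2}$, (17) yields
$$|Q(t)-Q(0)|\le CN\delta^{5/4}\le\delta N/2.$$
The continuity equation $\partial_t\rho=-2\nabla\cdot j$ and $P=0$ give $|\dot X_r|\le C\tau_r/N$. Thus $X_{A/2}$ moves by $o(1)$, and (9) gives $|X_{4R}|\le R/8+o(R)$.

All the non-conserved conditions defining the interval thus hold strictly, so it includes $|t|\le\delta^{-1/2}$. Lemma 1 proves this part of the theorem.

For the time $N^2$ we may take $\delta=\delta_*$. We use an estimate of Morawetz type [18] in a frame that follows the recoil. Replace $u$ by $u(x+y(t),t)$, with $y(0)=0$ and $y(t)$ chosen to keep $X_{4R}$ constant. Write $\tau=\tau_{4R}$. While the shifted state is admissible, the $y$-derivative of $X_{4R}$ is $-\mathrm{Id}+O(\tau/N)$. The implicit function theorem therefore defines $y$, with $|\dot y|\le C\tau/N$.

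For a smooth compactly supported field $V$, local momentum balance reads
$$\frac d{dt}\int V\cdot j=\int\Big[2\,\partial_lV_i\operatorname{Re}(\partial_i\bar u\,\partial_lu)+(\nabla\!\cdot\!V)\rho^2\ln\rho-\tfrac12\rho\,\nabla^2(\nabla\!\cdot\!V)-j\cdot(\dot y\cdot\nabla)V\Big].\tag{18}$$

Put $b=R^{5/4}$. Let $\alpha$ be a radial cutoff falling from $1$ to $0$ between $b$ and $2b$, and set $\Lambda=\int\alpha\,x\wedge j$. The corresponding field is divergence-free and is a rigid rotation on $B_b$. Using $P=0$ in the last term of (18), we get
$$|\dot\Lambda|\le C\int_{b<|x|<2b}|\nabla u|^2+C\tau^2/N.\tag{19}$$

Initially $|\Lambda-\ell N|\le C\delta_*N$, by (3) and (13). Also $|\Lambda-L_r|\le2b\tau_r$ for $r\le4R$. So, as long as $u$ is admissible and $|\Lambda(t)-\Lambda(0)|\le\delta_*N$, Lemma 2 with $r_*=4R$ gives $\tau\le C\delta_*$ and $|L_{2R}-\ell N|\le\kappa N/2$.

To control (19), take $V=\beta x$, where
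$$\beta=\mu^2\,\Theta(|x|/b),\qquad\Theta(s)=s^{10}(1+s)^{-65/6}.$$
Here $\mu$ is a smooth radial cutoff, equal to $1$ on $[8R,bR^3]$ and supported in $[4R,2bR^3]$. Where $\mu$ varies, $\Theta=O(R^{-5/2})$. Everywhere $-\frac56\le s\Theta'/\Theta\le10$. Hence the symmetric matrix $\nabla V$ lies between $\beta/6$ and $11\beta$, up to $O(R^{-5/2})$. Furthermore,
$$|V|\le CR^{7/4},\qquad|\nabla^2(\nabla\cdot V)|+|\nabla\sqrt\beta|^2\le CR^{-5/2}.$$

The pressure $\rho^2\ln\rho$ is bounded in modulus by $C(\rho+W)$, but it is negative at low density. We control its negative part by
$$-\rho^2\ln\rho\le4\rho^2\ln R+R^{-3}\rho,\qquad \int\beta\rho^2\le C\|\nabla(\sqrt\beta\rho)\|_1^2\le C\tau\int\beta|\nabla u|^2+CR^{-5/2}.$$
All error terms are supported in $|x|\ge4R$, so (18) gives
$$\frac d{dt}\int V\cdot j\ge\Big(\frac13-C\tau\ln R\Big)\int\beta|\nabla u|^2-CR^{-5/2}-\frac{C\tau^2}N.$$
The bracket is at least $\frac16$ if the constant in $\delta_*$ is small. Moreover, $|\int V\cdot j|\le CR^{7/4}$, and $\beta\ge c$ on the annulus in (19). Integrating in time, we obtain
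$$|\Lambda(t)-\Lambda(0)|\le C\big(R^{7/4}+|t|R^{-5/2}+|t|\delta_*^2/N\big).$$
This is $o(\delta_*N)$ for $|t|\le N^2$. The continuity argument closes as before, and the theorem is proved. ∎

It remains to treat the release from a trap, where the energy is $H+\omega^2I$ with $I=\int|x|^2\rho$. As a trial state take an element of $\mathcal A$ with $H\le\mathcal E+1/R$. It has $\tau_{4R}\le C/R$ by (13). Then (2) and $X=0$ give $|z|\le C\sqrt R$ and $I\le\pi R^4/2+CR^{7/2}$.

Conversely, any state of norm $N$ with $H\le CR$ has $\int(\rho-1)_+\le CR^{3/2}$. Therefore
$$I=NR^2+\int(|x|^2-R^2)\rho\ge\frac{\pi R^4}2-CR^{7/2}+\frac34\int_{|x|>2R}|x|^2\rho.$$

Let $X$ and $P$ refer to the state in the corollary, and let $\tilde u$ be that state in its center-of-mass frame. Since $\omega^2R^{7/2}\le CR^{-1/10}$, comparison with the trial state gives
$$H(\tilde u)+\frac{|P|^2}N+\omega^2N|X|^2+\frac34\omega^2\int_{|x|>2R}|x|^2\tilde\rho\le\mathcal E+CR^{-1/10}.$$
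In particular, $H(\tilde u)\le\mathcal E+\delta_*$. By (4) and (6), the other three terms and $K(\tilde u)$ are $O(\ln N)$. The Cauchy-Schwarz inequality now yields
$$|X\wedge P|+\int_{|x|>2R}|x||\tilde j|\le\frac{C\ln N}\omega\le\frac{CN}{\ln^2N}.$$
Also $|X_{4R}(\tilde u)|\le C\ln N/(NR\omega^2)=o(R)$. Since $L(\tilde u)=\ell N-X\wedge P$, the state $\tilde u$ satisfies (3) with $\delta=\delta_*$. This proves the corollary. ∎

To put these times in perspective, a vortex at a distance of order $R$ from its neighbors moves at a speed of order $1/R$. On this estimate, a time $N^2$ corresponds to of order $N$ revolutions of the cluster. The rule $n=\lceil\ell\rceil$ agrees with the two- and three-vortex states found at $\ell\approx1.8$ and $2.5$ in Ref. [6].

Our results are asymptotic. We have not computed $N_0$, and the trap simulated in Ref. [6] at $N=1000$ lies outside the window of the corollary. The exponential lifetime requires an exponentially small excess energy, whereas the bound $N^2$ allows an excess of order $1/\ln N$. Three-body losses and perturbations that break the species symmetry are not included.

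In conclusion, within the lossless extended Gross-Pitaevskii theory, a sufficiently large droplet needs neither a trap nor a pinning potential to hold any prescribed number of singly quantized vortices for exponentially long times. Moving a vortex outward releases an energy of order only $1/N$ per unit of angular momentum, while removing a particle costs an energy of order one. Emitted matter would therefore need an angular momentum of order $N$ per particle, and the centrifugal barrier suppresses such emission. Whether the exponential bound extends to an energy window independent of $N$, and to three dimensions, remains open.

---

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[3] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

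[4] Y. Zhang *et al.*, arXiv:2610.26449.

[5] Y. Li *et al.*, Phys. Rev. A **98**, 063602 (2018).

[6] M. Nilsson Tengstrand, P. Stürmer, E. Ö. Karabulut and S. M. Reimann, Phys. Rev. Lett. **123**, 160405 (2019); arXiv:1905.09738.

[7] P. Examilioti and G. M. Kavoulakis, arXiv:2005.13874.

[8] S. Nikolaou, G. M. Kavoulakis and M. Ögren, arXiv:2305.09422.

[9] L. Dong and Y. V. Kartashov, arXiv:2608.24036.

[10] R. Carles and C. Sparber, arXiv:2006.13523.

[11] A. K. Arora and C. Sparber, arXiv:2112.09213.

[12] K. K. Lehmann and R. Schmied, Phys. Rev. B **68**, 224520 (2003).

[13] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[14] R. Osserman, Amer. Math. Monthly **86**, 1 (1979).

[15] R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differential Equations **14**, 151 (2002).

[16] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

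[17] G. B. Hess, Phys. Rev. **161**, 189 (1967).

[18] C. S. Morawetz, Proc. R. Soc. Lond. A **306**, 291 (1968); J.-E. Lin and W. A. Strauss, J. Funct. Anal. **30**, 245 (1978).
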